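\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\A}{{\mathbf A}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\Gal}{\operatorname{Gal}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Solvable base change by field crossing}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the conjecture of Lapid and Rogawski for $GL(n)$ without endoscopy.
\end{abstract}

\maketitle

\section{Introduction}

According to Langlands, cuspidal representations of $GL(n)$ over a number field should behave like irreducible $n$-dimensional representations of its Weil group, with base change playing the part of restriction. Clifford theory then predicts which cusp forms descend along a Galois extension, and in how many ways.

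In prime degree these predictions were confirmed by Langlands \cite{L1} for $n=2$, after Saito and Shintani, and by Arthur and Clozel \cite{AC} for all $n$. Descent along cyclic extensions of arbitrary degree is due to Labesse \cite{Lab}; see also Henniart \cite{H}. To go further one must understand the cusp forms which are Galois invariant only up to a twist. Lapid and Rogawski \cite{LR} conjectured that certain twists never occur, and proved this for $GL(2)$. Rajan \cite{R} showed that their conjecture determines the image and the fibres of solvable base change.

The conjecture was proved by Clozel and Rajan \cite{CR}. They apply the stabilization of Moeglin and Waldspurger \cite{MW} to a trace formula twisted both by an automorphism and by a character. They then classify its elliptic endoscopic data, and compute the resulting embedding of $L$-groups.

We give here a short proof which needs none of these steps. Adjoining a cyclotomic field and moving the base field, we embed the given extension, of degree $d$, in a cyclic extension of degree $d^2$. There the character can be twisted away, and ordinary cyclic descent finishes the argument. The trace formula is thus still present, but only through the classical base change identity, with no character.

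\subsection{Main theorem}
We keep the notation of \cite{CR}. Let $\A_F$ be the adele ring and $C_F$ the idele class group of a number field $F$. Characters and cuspidal representations need not be unitary. An automorphism $\sigma$ of $F$ acts on them by $\sigma(\pi)=\pi\circ\sigma^{-1}$. Given an extension $E/F$, we write $\omega_F$ for the restriction to $C_F$ of a character $\omega$ of $C_E$, and $\chi^E=\chi\circ N_{E/F}$ for a character $\chi$ of $C_F$.

If $E/F$ is abelian, class field theory identifies the characters of $\Gal(E/F)$ with the $\chi$ such that $\chi^E=1$. If it is cyclic, $\varepsilon_{E/F}$ denotes a generator of this group of characters. Solvable extensions are understood to be Galois, and $\pi^E$ denotes the base change of $\pi$ along such an extension.

\begin{theorem}\label{main}
Let $E/F$ be a cyclic extension of number fields of degree $d$, with Galois group generated by $\sigma$. Let $\Pi$ be a cuspidal representation of $GL(n,\A_E)$ and $\omega$ a character of $C_E$ such that
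\[
\sigma(\Pi)\simeq\Pi\otimes\omega .
\]
If $\omega_F$ is a character of $\Gal(E/F)$, then $\omega_F=1$. In particular, for $d>1$ there is no such $\Pi$ with $\omega_F=\varepsilon_{E/F}$.
\end{theorem}

The last assertion is Statement A of \cite{LR} and Theorem 1 of \cite{CR}, where $d>1$ is implicit.

\subsection{Cusp forms conjugate to a twist}
The form given to Theorem \ref{main} also shortens the way to Statement B of \cite{LR}, which is Theorem 2 of \cite{CR}. Note that if $\sigma(\pi)\simeq\pi\otimes\omega$ on $GL(n,\A_E)$, then $\omega_F^n=1$, by comparison of central characters.

\begin{theorem}\label{twist}
Let $E/F$ and $\sigma$ be as above, and let $\pi$ be a cuspidal representation of $GL(n,\A_E)$ with $\sigma(\pi)\simeq\pi\otimes\omega$. Let $K/F$ be the class field of $\omega_F$, and put $L=KE$.
\begin{enumerate}
\item We have $K\cap E=F$, and $r=n/[K:F]$ is an integer. Denote by $\tau$ the element of $\Gal(L/K)$ extending $\sigma$.
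\item The representation $\pi$ is automorphically induced from $\pi_0^L\otimes\psi$, where $\pi_0$ is cuspidal on $GL(r,\A_K)$ and $\psi$ is a character of $C_L$ with $\tau(\psi)/\psi=\omega^L$.
\item Any representation $\pi$ so induced, cuspidal or not, satisfies $\sigma(\pi)\simeq\pi\otimes\omega$.
\end{enumerate}
\end{theorem}

\subsection{Solvable base change}
We recover finally the theorem of \cite{R} and \cite[Theorem 3]{CR}.

\begin{theorem}\label{solv}
Let $E/F$ be solvable, and let $\Pi$ be a cuspidal representation of $GL(n,\A_E)$.
\begin{enumerate}
\item If $\Pi$ is invariant under $\Gal(E/F)$, then $\Pi\otimes\psi\simeq\pi^E$ for an invariant character $\psi$ of $C_E$ and a cuspidal representation $\pi$ of $GL(n,\A_F)$. The character $\psi$ is unique up to a factor $\chi^E$.
\item If $\pi,\pi'$ are cuspidal over $F$ and $\pi^E\simeq\pi'^E\simeq\Pi$, then $\pi'\simeq\pi\otimes\chi$ for exactly one $\chi$ with $\chi^E=1$.
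\end{enumerate}
\end{theorem}

Sections \ref{s:twist} and \ref{s:solv} derive these two consequences. The proof of Theorem \ref{main} occupies Sections \ref{s:bc} and \ref{s:main}, which do not depend on them and may be read first.

\begin{remark}
The change of base field in \S\ref{ss:cross} is the field crossing used by Chebotarev for his density theorem and by Artin for the reciprocity law. Cyclic extensions of degree $p^2$ were combined with base change, for another purpose, by Ramakrishnan \cite{Ra}. That Statement A implies cyclic descent is known from \cite{LR}; see the end of \cite[\S2]{CR}. The computation of \S\ref{ss:special} runs that argument backwards. Our contribution is the observation that field crossing makes the special case so obtained equivalent to the general one.
\end{remark}

\section{Proof of Theorem \ref{twist}}\label{s:twist}

In this section and the next we assume Theorem \ref{main} and the results of Section \ref{s:bc}. Here we also use cyclic automorphic induction \cite{AC,H}: if $L/E$ is cyclic and $\pi\simeq\pi\otimes\varepsilon_{L/E}$ is cuspidal on $GL(n,\A_E)$, then $\pi=AI_L^E(\rho)$ with $\rho$ cuspidal on $GL(n/[L:E],\A_L)$. Moreover the conjugates of $\rho$ under $\Gal(L/E)$ are distinct, and $\pi^L$ is their isobaric sum.

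Iterating the hypothesis $d$ times gives $\pi\simeq\pi\otimes(\omega_F)^E$. The character $(\omega_F)^E$ cuts out $L$, so $\pi=AI_L^E(\rho)$ as above. Comparing the cuspidal summands of $\sigma(\pi)^L$ and $\pi^L\otimes\omega^L$, we find an extension $\tau$ of $\sigma$ to $L$ such that
\begin{equation}\label{rho}
\tau(\rho)\simeq\rho\otimes\omega^L.
\end{equation}
Then $\tau^d(\rho)\simeq\rho\otimes(\omega_F)^L=\rho$. As $\tau^d\in\Gal(L/E)$, this forces $\tau^d=1$.

The fixed field $K'$ of $\tau$ therefore satisfies $K'\cap E=F$ and $K'E=L$. The restriction of $\omega^L$ to $C_{K'}$ is $(\omega_F)^{K'}$, a character of $\Gal(L/K')$. By Theorem \ref{main} it is trivial, that is, $K\subset K'$. Since $[K':F]=[L:E]\le[K:F]$, we have $K=K'$. This proves (1).

By Lemma \ref{h90} we can write $\omega^L=\tau(\psi)/\psi$. Then $\rho\otimes\psi^{-1}$ is $\tau$-invariant, and Proposition \ref{descent} gives (2). For (3), the representation $\rho=\pi_0^L\otimes\psi$ satisfies \eqref{rho}, and we apply $AI_L^E$ to both sides. \qed

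\section{Proof of Theorem \ref{solv}}\label{s:solv}

The argument is Rajan's \cite{R}. Part (2) and the uniqueness of $\psi$ are cases of Lemma \ref{fibre}. We prove the existence of $\psi$ by induction on $[E:F]$.

Let $F_1/F$ be a cyclic subextension of prime degree $p$, and let $\tau\in\Gal(E/F)$ lift a generator of its Galois group. By induction $\Pi\otimes\psi_0\simeq\pi_1^E$, with $\pi_1$ cuspidal over $F_1$ and $\psi_0$ invariant under $\Gal(E/F_1)$. This subgroup is normal, so it also fixes $\tau(\psi_0)$. Lemma \ref{fibre} gives a character $\omega$ of $C_{F_1}$ with
\[
\tau(\pi_1)\simeq\pi_1\otimes\omega,\qquad \omega^E=\tau(\psi_0)/\psi_0 .
\]
The character $\kappa=\prod_{i=0}^{p-1}\tau^i(\omega)=(\omega_F)^{F_1}$ satisfies $\pi_1\simeq\pi_1\otimes\kappa$ and $\kappa^E=\tau^p(\psi_0)/\psi_0=1$. By the uniqueness in Lemma \ref{fibre}, $\kappa=1$.

Theorem \ref{main} now gives $\omega_F=1$, so $\omega=\alpha/\tau(\alpha)$ by Lemma \ref{h90}. Thus $\pi_1\otimes\alpha$ is $\tau$-invariant and descends to $F$. Its base change to $E$ is $\Pi\otimes\psi$, where $\psi=\psi_0\alpha^E$ is fixed by $\Gal(E/F_1)$ and by $\tau$. \qed

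\section{Base change and the trace formula}\label{s:bc}

This section collects the known facts that we need.

\subsection{}
Write $t_v(\pi)$ for the Hecke matrix of $\pi$ at an unramified place $v$. An automorphic representation of $GL(n)$ has, at almost all places, the Hecke matrices of an isobaric sum $\pi_1\boxplus\dots\boxplus\pi_r$ of cuspidal representations \cite{L2}. These matrices determine the $\pi_i$ up to order \cite[Theorem 4.4]{JS}.

We use the following from \cite[Chapter 3, Theorems 3.1 and 4.2]{AC}.

\begin{itemize}
\item[(P)] Let $M/F$ be cyclic of prime degree and $\pi$ cuspidal over $F$. There is an isobaric representation $\pi^M$ with $t_w(\pi^M)=t_v(\pi)^{[M_w:F_v]}$ for almost all $w\mid v$. It is cuspidal if and only if $\pi\not\simeq\pi\otimes\varepsilon_{M/F}$. The cuspidal representations with the same base change as $\pi$ are the $\pi\otimes\varepsilon_{M/F}^j$.
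\end{itemize}

By iteration, $\pi^M$ is defined for $M/F$ solvable and $\pi$ isobaric. Being determined by its Hecke matrices, base change is transitive and commutes with twists, isobaric sums and field automorphisms. In particular, if $\pi^M$ is cuspidal then so is $\pi$.

\begin{lemma}\label{h90}
Let $E/F$ be cyclic with generator $\sigma$. A character of $C_E$ trivial on $C_F$ is of the form $\psi/\sigma(\psi)$. A $\sigma$-invariant character of $C_E$ is of the form $\chi^E$.
\end{lemma}

\begin{proof}
By class field theory, the endomorphism $x\mapsto x/\sigma^{-1}(x)$ of $C_E$ has kernel $C_F$ and image $\ker N_{E/F}$. Since $C_E/C_F$ is compact, it is thereby identified with a compact subgroup of $C_E$, from which any character extends. This gives $\psi$. An invariant character factors through $N_{E/F}(C_E)$, which is open of finite index in $C_F$. This gives $\chi$.
\end{proof}

\begin{lemma}[cf.\ \cite{R}]\label{fibre}
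Let $M/F$ be solvable, and let $\pi,\pi'$ be cuspidal over $F$, with $\pi^M$ cuspidal. Suppose that $\pi'^M\simeq\pi^M\otimes\mu$, where $\mu$ is invariant under $\Gal(M/F)$. Then there is exactly one character $\chi$ of $C_F$ such that $\pi'\simeq\pi\otimes\chi$ and $\chi^M=\mu$.
\end{lemma}

\begin{proof}
If $M\ne F$, take a cyclic subextension $F_1/F$ of prime degree. By induction on the degree, there is a unique $\chi_1$ with $\pi'^{F_1}\simeq\pi^{F_1}\otimes\chi_1$ and $\chi_1^M=\mu$. Being unique, it is invariant under $\Gal(F_1/F)$, so $\chi_1=\chi_0^{F_1}$ for some $\chi_0$. Any $\chi$ as in the statement satisfies $\chi^{F_1}=\chi_1$, so the candidates are the characters $\chi_0\varepsilon_{F_1/F}^j$. By (P), exactly one of them carries $\pi$ to $\pi'$.
\end{proof}

\begin{lemma}\label{cusp}
Let $M/F$ be cyclic and $\pi$ cuspidal over $F$. Then $\pi^M$ is cuspidal if and only if $\pi\not\simeq\pi\otimes\chi$ for every character $\chi\ne1$ of $\Gal(M/F)$.
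\end{lemma}

\begin{proof}
Necessity is the uniqueness in Lemma \ref{fibre}. If $\pi^M$ is not cuspidal, there are intermediate fields $F_1\subset F_2$, with $[F_2:F_1]$ prime, such that $\pi^{F_1}$ is cuspidal and $\pi^{F_2}$ is not. By (P), $\pi^{F_1}\simeq\pi^{F_1}\otimes\mu$ with $\mu=\varepsilon_{F_2/F_1}$. This character is invariant, since $F_2/F$ is abelian. Lemma \ref{fibre} gives $\pi\simeq\pi\otimes\chi$ with $\chi^{F_1}=\mu$. Thus $\chi\neq1$ and $\chi^M=1$.
\end{proof}

\subsection{}
We shall apply cyclic descent in composite degree.

\begin{proposition}[\cite{Lab}; see also \cite{H}]\label{descent}
Let $M/F$ be cyclic of any degree. A cuspidal representation $\Pi$ of $GL(n,\A_M)$ invariant under $\Gal(M/F)$ is of the form $\pi^M$, with $\pi$ cuspidal.
\end{proposition}

An attempt to prove this by induction from prime degree runs into Statement A. To make plain that our argument is not circular, we recall how it follows directly from the comparison of trace formulas in \cite[Chapter 2]{AC}, where the degree is arbitrary. (Labesse uses a non-invariant form of this comparison.)

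Let $\tau$ generate $\Gal(M/F)$, and let $I_\tau$ be its action on automorphic forms. Let $S$ be a finite set of places of $F$ containing the archimedean places and those ramified in $M$. Let $b:\cH_M^S\to\cH_F^S$ be the homomorphism of spherical Hecke algebras outside $S$ dual to $t_v\mapsto t_v^{[M_w:F_v]}$. Test functions are smooth, compactly supported, and finite under the standard maximal compact subgroup. The comparison states that for each test function $\phi_S$ on $GL(n,M_S)$ there is a test function $f_S$ on $GL(n,F_S)$ such that, with compatible normalizations,
\begin{equation}\label{tf}
T^M_{disc,u}(\phi_S\,h\times\tau)=T^F_{disc,u}(f_S\,b(h))
\qquad(h\in\cH_M^S,\ u\ge0).
\end{equation}
The two sides are the discrete parts of the twisted and of the ordinary trace formula, restricted to infinitesimal characters whose imaginary part has norm $u$.

As functions of $h$, both sides are finite linear combinations of characters of $\cH_M^S$. These come from automorphic representations over $M$ on the left, and over $F$, through $b$, on the right. On the left, each $\tau$-invariant cuspidal $\Pi$ with parameter $u$, trivial on the central subgroup $\R_+^\times$, contributes $\operatorname{trace}(\Pi(\phi_Sh)I_\tau)$. The other terms come from residual or properly induced representations.

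\begin{proof}[Proof of Proposition \ref{descent}]
Twisting by a power of $|\det|$, we may assume $\Pi$ trivial on $\R_+^\times$. Take $S$ so large that $\Pi$ is unramified outside $S$, and take for $u$ the parameter of $\Pi$. Since $\Pi_S$ is irreducible and $I_\tau$ is invertible, we can choose $\phi_S$ so that the term of $\Pi$ in \eqref{tf} is non-zero. By \cite{JS} and multiplicity one, no other term on the left has the same Hecke eigenvalues. By linear independence of characters, these eigenvalues occur on the right. Hence $\Pi\simeq\pi^M$ for an isobaric $\pi$, which is necessarily cuspidal.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s:main}

\subsection{}\label{ss:special}
We first prove the theorem under the following assumption.
\begin{itemize}
\item[$(*)$] There is a cyclic extension $L/F$ of degree $d^2$, containing $E$, such that $\Pi^L$ is cuspidal.
\end{itemize}

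The characters of $\Gal(E/F)$ are then the $d$-th powers of those of $\Gal(L/F)$. Write $\omega_F=\lambda^d$ with $\lambda^L=1$, and put $\eta=\lambda^E$. Since $N_{E/F}(x)=x^d$ for $x\in C_F$, we have
\[
\eta_F=\omega_F,\qquad \eta^L=1 .
\]
By Lemma \ref{h90}, $\omega/\eta=\psi/\sigma(\psi)$ for a character $\psi$ of $C_E$. The representation $\Pi_1=\Pi\otimes\psi$ therefore satisfies
\begin{equation}\label{eta}
\sigma(\Pi_1)\simeq\Pi_1\otimes\eta .
\end{equation}

Any extension of $\sigma$ to $L$ generates $\Gal(L/F)$, because $d$ and $d^2$ have the same prime factors. As $\eta^L=1$, it follows from \eqref{eta} that the cuspidal representation $\Pi_1^L$ is invariant under $\Gal(L/F)$. By Proposition \ref{descent}, $\Pi_1^L\simeq\pi^L$ with $\pi$ cuspidal over $F$. Lemma \ref{fibre}, applied to $L/E$, gives
\[
\Pi_1\simeq\pi^E\otimes\chi
\]
for a character $\chi$ of $\Gal(L/E)$.

Now $\pi^E$ is $\sigma$-invariant, and so is $\chi$, since $L/F$ is abelian. Thus $\Pi_1$ is $\sigma$-invariant, and \eqref{eta} reads $\Pi_1\simeq\Pi_1\otimes\eta$. But $\eta$ is a character of $\Gal(L/E)$ and $\Pi_1^L$ is cuspidal. By Lemma \ref{cusp}, $\eta=1$. Hence $\omega_F=\eta_F=1$.

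\subsection{}\label{ss:cross}
It remains to arrange $(*)$. By Dirichlet's theorem there is a prime $\ell\equiv1\pmod{d^2}$ which is unramified in $E$, and above which $\Pi$ is unramified. Let $M$ be the subfield of $\Q(\zeta_\ell)$ of degree $d^2$ over $\Q$, and put $L=EM$. Since $\ell$ is totally ramified in $M$, the extension $L/E$ is cyclic of degree $d^2$ and totally ramified at every place $w\mid\ell$. In particular
\[
\Gal(L/F)=\Gal(E/F)\times\Gal(M/\Q).
\]
A character $\chi\ne1$ of $\Gal(L/E)$ is ramified at $w$. The cuspidal support of $\Pi_w\otimes\chi_w$ then consists of ramified characters, so $\Pi\otimes\chi\not\simeq\Pi$. By Lemma \ref{cusp}, $\Pi^L$ is cuspidal.

Let $\gamma$ generate $\Gal(M/\Q)$, and set
\[
\tau=(\sigma,\gamma),\qquad F'=L^{\langle\tau\rangle},\qquad E'=EF'.
\]
The element $\tau$ has order $d^2$, so $L/F'$ is cyclic of degree $d^2$. Since $\tau$ acts on $E$ as $\sigma$, we have $E\cap F'=F$. Hence $E'=E\otimes_FF'$, and restriction is an isomorphism
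\begin{equation}\label{iso}
\Gal(E'/F')\xrightarrow{\ \sim\ }\Gal(E/F)
\end{equation}
which sends $\sigma'=\tau|_{E'}$ to $\sigma$.

Put $\Pi'=\Pi^{E'}$ and $\omega'=\omega^{E'}$. The base change of $\Pi'$ to $L$ is the cuspidal representation $\Pi^L$. So $\Pi'$ is cuspidal, and it satisfies
\[
\sigma'(\Pi')\simeq\Pi'\otimes\omega'.
\]
The norm $N_{E'/E}$ agrees with $N_{F'/F}$ on $C_{F'}$, whence $\omega'_{F'}=\omega_F\circ N_{F'/F}$. By class field theory, this is the character of $\Gal(E'/F')$ which corresponds to $\omega_F$ under \eqref{iso}.

The data $(E'/F',\sigma',\Pi',\omega')$ thus satisfy both the hypotheses of the theorem and $(*)$. By \S\ref{ss:special}, $\omega'_{F'}=1$. Since \eqref{iso} is an isomorphism, $\omega_F=1$. \qed

\end{document}
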